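# Geodesic centers in hyperbolic graphs by farthest-first selection and partner swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Vaxès proved that $k$-Geodesic Center has a polynomial-time additive $O(\delta)$-approximation on $\delta$-hyperbolic graphs. We give a short, self-contained proof. The algorithm picks $2k$ vertices by a farthest-first rule, pairs them arbitrarily, and swaps partners while this increases the total distance. The analysis uses only the triangle inequality, the definition of hyperbolicity and the pigeonhole principle. It also improves both the error and the running time.

## 1. Introduction

Let $G$ be a connected unweighted graph with $n\ge2$ vertices, $m$ edges, distance $d$ and diameter $D$. A *geodesic* is a shortest path, possibly a single vertex. Given $1\le k\le n$, the **$k$-Geodesic Center** problem asks for geodesics $P_1,\dots,P_k$ that minimise
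$$\max_{u\in V(G)}\ \min_i\ d(u,P_i).$$
Let $R$ denote the optimum. We allow repeated paths, since a duplicate can be replaced by an unused one-vertex path.

The *Gromov product* is $(x|y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)\ge 0$. The *hyperbolicity* of $G$ is the least $\delta$ such that all vertices $w,x,y,z$ satisfy
$$(x|z)_w\ \ge\ \min\{(x|y)_w,\ (y|z)_w\}-\delta. \tag{H}$$
Gromov products are multiples of $\frac12$, so $2\delta$ is an integer. We write $\tau$ for the *thinness* of $G$, a comparable parameter whose definition is recalled in Section 4.

### Previous results

Chakraborty and Vaxès [2] gave an additive $O(\delta)$-approximation for arbitrary $k$. Their quantitative theorem, as stated in the arXiv version, gives radius at most $R+6\tau+1$ in time $O(mn^2\log n)$. Their method is exact on trees. I know of no other proof, and no better bound, for arbitrary $k$. The case $k=1$ was introduced by Dragan and Leitert [5], and Mohammed [8] obtained error $O(\delta)$ for it.

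The proof in [2] has two stages.

1. A packing-and-covering algorithm, run for every root with a binary search on the radius, finds $2k-1$ geodesics with a common end.
2. Their $2k$ ends are joined by a *shallow pairing*, in which all $k$ geodesics pass near one vertex. Constructing this pairing uses a balancing result of Chepoi, Dragan and Vaxès [4], Dirac's theorem, a perfect matching algorithm, and an algorithm for computing $\tau$.

### What is new

**Theorem.** *The algorithm of Section 2 runs in time $O(km+k^2D)$ and returns $k$ geodesics such that every vertex is within distance*
$$R+\min\{6\delta,\ 5\tau\}$$
*of one of them. It does not need to know $\delta$ or $\tau$. In particular, it is exact when $\delta=0$, which includes all trees.*

The running time is always $O(mn^2)$, and it is linear for fixed $k$. The theorem therefore implies the main theorem of [2], including its quantitative form. The separate NP-hardness result of [2] is not considered here.

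We keep the outline of [2], which is to cover from a root and then pair the ends, but we replace both stages.

* The first stage becomes one greedy pass. There is no search over roots or radii.
* The second stage becomes an exchange argument of a few lines. We never need a vertex close to all the paths, so shallow pairings and the four tools behind them disappear.

Several ingredients have classical precedents. Farthest-first selection is Gonzalez's method for $k$-center [7]. Growing a subtree by greedily adding paths is familiar from location problems on trees [9]. Pairings of maximum total distance in trees were studied by Gerstel and Zaks [6]. For $k=1$, our algorithm is the double breadth-first search analysed in [1, 3, 5]. Lemma 1 below is standard. No result from these papers is used in the proof.

## 2. The algorithm

In a tree, $(x|y)_u$ is the distance from $u$ to the path between $x$ and $y$. The algorithm uses it as a substitute for that distance in $G$.

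1. **Root.** Take any vertex $s$. Let $r=v_0$ be a vertex farthest from $s$.
2. **Select.** For $i=1,\dots,2k-1$, let $v_i$ be a vertex $u$ maximising
$$g_i(u)=\min_{0\le j<i}\ (r|v_j)_u .$$
3. **Pair.** Split the list $v_0,\dots,v_{2k-1}$ into $k$ pairs arbitrarily. Write $a'$ for the current partner of an entry $a$. While some entry $a$ outside the pair $\{r,r'\}$ satisfies
$$d(r,a')+d(a,r')>d(r,r')+d(a,a'),$$
replace the pairs $\{r,r'\},\{a,a'\}$ by $\{r,a'\},\{a,r'\}$.
4. **Output** any geodesic between the two members of each pair.

Ties are broken arbitrarily. If a vertex occurs more than once in the list, its occurrences count as different entries.

**Running time.** Run one breadth-first search from each of $s,v_0,\dots,v_{2k-1}$. These searches supply all the required distances and paths, and $g_{i+1}$ is obtained from $g_i$ in time $O(n)$. So steps 1, 2 and 4 take time $O(km)$.

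In step 3, the sum of the distances between partners is an integer in $[0,kD]$, and each swap increases it. Finding a swap, or checking that none exists, takes time $O(k)$. So step 3 takes time $O(k^2D)$.

## 3. Analysis

We first compare Gromov products with distances to geodesics.

**Lemma 1.** *If $P$ is a geodesic with ends $x,y$, then every vertex $u$ satisfies*
$$(x|y)_u\ \le\ d(u,P)\ \le\ \lceil (x|y)_u\rceil+2\delta .$$

*Proof.* Every $p\in P$ satisfies $d(u,x)+d(u,y)\le d(x,y)+2d(u,p)$, which gives the first inequality.

For the second, put $e=\lceil (x|y)_u\rceil$. Let $p$ be the vertex of $P$ with
$$d(x,p)=\lfloor (u|y)_x\rfloor=d(x,u)-e.$$
Then $d(y,p)=d(x,y)-d(x,u)+e\ge d(y,u)-e$. Hence both $(x|u)_p$ and $(u|y)_p$ are at least $\frac12(d(u,p)-e)$. Since $(x|y)_p=0$, (H) gives $d(u,p)-e\le2\delta$. ∎

The next lemma says that the selected vertices are almost optimal.

**Lemma 2 (selection).** *For every vertex $u$, there is an entry $a$ of $v_0,\dots,v_{2k-1}$ with $(r|a)_u\le R+3\delta$.*

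*Proof.* Run step 2 once more to define $g_{2k}$ and $v_{2k}$, and put $\rho=g_{2k}(v_{2k})$. We must show that $\rho\le R+3\delta$. Suppose instead that
$$\rho>R+3\delta .$$

Abbreviate $|u|=d(r,u)$ and $(u|v)=(u|v)_r$, so that
$$(r|v)_u=|u|-(u|v).$$
Since $g_1\ge g_2\ge\cdots$ and $v_j$ maximises $g_j$, we have $g_j(v_j)\ge\rho$ for $1\le j\le 2k$. Consequently
$$g_i(v_j)\ge\rho\quad\text{and}\quad |v_j|\ge (v_j|v_i)+\rho\qquad(1\le i<j\le 2k). \tag{1}$$

Fix an optimal solution and list its $2k$ ends, with multiplicity. By Lemma 1, each vertex $u$ has $(x|y)_u\le R$ for the ends $x,y$ of some optimal path. By (H), one of these two ends, say $x$, satisfies $(r|x)_u\le R+\delta$. Equivalently,
$$(u|x)\ \ge\ |u|-R-\delta. \tag{2}$$
*Assign* one such end to each of $v_1,\dots,v_{2k}$. We show that this uses every end, and deduce that the optimal solution fails to cover $r$.

**No end is assigned twice.** Let $v=v_i$ and $u=v_j$, where $1\le i<j\le2k$. Choose $w\in\{v_0,\dots,v_{i-1}\}$ with $g_i(u)=|u|-(u|w)$. Then
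$$
\begin{aligned}
|v|&\ \ge\ g_i(v)+(v|w) &&\text{by the definition of } g_i\\
&\ \ge\ g_i(u)+\min\{(u|v),(u|w)\}-\delta &&\text{by the choice of } v_i \text{ and (H)}\\
&\ =\ \min\{g_i(u)+(u|v),\ |u|\}-\delta &&\text{by the choice of } w\\
&\ \ge\ (u|v)+\rho-\delta &&\text{by (1).}
\end{aligned}
$$
Together with (1), this gives $(u|v)<\min\{|u|,|v|\}-R-2\delta$. If $u$ and $v$ were assigned the same end, then (2) and (H) would give $(u|v)\ge\min\{|u|,|v|\}-R-2\delta$. So no end is assigned twice, and hence all $2k$ ends are assigned.

**The root is not covered.** Every vertex $u$ has $d(s,u)\le d(s,r)$, which is equivalent to
$$(s|u)\ \ge\ |u|/2. \tag{3}$$
Also $|v_1|\ge|u|$, because $g_1(u)=|u|$. Thus (3) and (H) give $(u|v_1)\ge|u|/2-\delta$. Substituting this into (1) with $i=1$, we obtain
$$|v_j|\ \ge\ 2\rho-2\delta\ >\ 2R+4\delta$$
for $2\le j\le 2k$. The same bound holds for $j=1$, since $|v_1|\ge|v_2|$.

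Now let $x$ be any end, assigned to $v_j$ say. By (H), (3) and (2),
$$(s|x)\ \ge\ \min\{|v_j|/2,\ |v_j|-R-\delta\}-\delta\ >\ R+\delta .$$
Therefore every optimal path $P$, with ends $x,y$, satisfies
$$d(r,P)\ \ge\ (x|y)\ \ge\ \min\{(x|s),(s|y)\}-\delta\ >\ R .$$
This contradicts the fact that some optimal path is within distance $R$ of $r$. ∎

Passing from the root to the pairs costs only one more $\delta$.

**Lemma 3 (pairing).** *For every vertex $u$ and every entry $a$ of $v_0,\dots,v_{2k-1}$, the final pairing satisfies*
$$\min\{(r|r')_u,\ (a|a')_u\}\ \le\ (r|a)_u+\delta .$$

*Proof.* Call the left side $\mu$. If $a$ is $r$ or $r'$, then $(r|r')_u\le(r|a)_u$ and we are done. Otherwise, the stopping rule gives $d(r,a')+d(a,r')\le d(r,r')+d(a,a')$. In terms of products at $u$, this says
$$(r|a')_u+(a|r')_u\ \ge\ (r|r')_u+(a|a')_u\ \ge\ 2\mu .$$
So $(r|a')_u\ge\mu$ or $(a|r')_u\ge\mu$. Take $b=a'$ in the first case and $b=r'$ in the second. Either way, $(r|b)_u\ge\mu$ and $(b|a)_u\ge\mu$, so (H) gives $(r|a)_u\ge\mu-\delta$. ∎

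**Proof of the bound $R+6\delta$.** Let $u$ be any vertex. By Lemmas 2 and 3, some output path $P$ has ends $x,y$ with $(x|y)_u\le R+4\delta$. Since $R+4\delta$ is an integer,
$$\lceil(x|y)_u\rceil\ \le\ R+4\delta. \tag{4}$$
Lemma 1 now gives $d(u,P)\le R+6\delta$. ∎

This completes the proof of the additive $O(\delta)$-approximation.

## 4. The bound in terms of thinness

It remains to express the error in the parameter used in [2]. Regard each edge as a segment of length one. The *thinness* $\tau$ is the least integer with the following property: if points $p,q$ lie on geodesics from $w$ to $x$ and from $w$ to $y$ respectively, and $d(w,p)=d(w,q)\le(x|y)_w$, then $d(p,q)\le\tau$.

We first check the standard inequality $\delta\le\tau$. Given vertices $w,x,y,z$, put $t=\min\{(x|y)_w,(y|z)_w\}$. Take the three points at distance $t$ from $w$ on geodesics to $x$, $y$ and $z$. The second is within distance $\tau$ of the other two, so
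$$d(x,z)\le (d(w,x)-t)+2\tau+(d(w,z)-t).$$
This says that $(x|z)_w\ge t-\tau$, as required.

Now take $u,P,x,y$ as in (4). Let $p$ and $q$ be the vertices at distance $\lfloor(u|y)_x\rfloor$ from $x$ on $P$ and on a geodesic from $x$ to $u$, respectively. Then $d(p,q)\le\tau$ and $d(u,q)=\lceil(x|y)_u\rceil$. By (4),
$$d(u,P)\ \le\ R+4\delta+\tau\ \le\ R+5\tau .$$
This proves the Theorem. ∎
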